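\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,times}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dyck}{dyck}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\lcp}{lcp}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\step}[1]{\medskip\noindent{\em #1.}}
\newcommand{\event}[1]{\medskip\noindent{\bf Event #1.}}

\title{Streaming Dyck edit distance via string decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-pass streaming algorithm for the $k$-Dyck edit distance problem that uses $\OO(\sqrt n+k^{12})$ bits of space.
Earlier streaming algorithms either test whether the distance is zero \cite{MMN}, or count only errors that change the type of a parenthesis and keep its direction \cite{KLS}.
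The input to the problem is a string of $n$ parentheses of several types.
The task is to find the least number of insertions, deletions and substitutions that make the string well-formed, or to report that this number exceeds $k$.
Testing for distance zero already requires $\Omega(\sqrt n)$ bits, so our space bound is optimal up to poly-logarithmic factors for all $k\le n^{1/24}$.
\end{abstract}

\section{Introduction}

Checking that a string of parentheses is well-formed is a basic step in processing programs and structured documents.
A stack solves this problem in linear time, but the stack can be as large as the input.
Magniez, Mathieu and Nayak \cite{MMN} showed that a randomized {\em streaming} algorithm, which reads the input once from left to right, needs only $O(\sqrt{n\log n})$ bits.
This is nearly optimal: with two or more types of parentheses, $\Omega(\sqrt n)$ bits are necessary even for a constant number of passes in the same direction \cite{CCKM,JN}.

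When the input is not well-formed, one would like to know how far it is from being so.
Krebs, Limaye and Srinivasan \cite{KLS} studied the Hamming version of this question, where an error replaces an opening parenthesis by another opening one, or a closing parenthesis by another closing one.
They test for at most $k$ such errors in space $\OO(\sqrt n+k)$.
These errors preserve the shape of the string, so it remains clear which parenthesis should be compared with which.

The standard measure, {\em Dyck edit distance}, allows arbitrary insertions, deletions and substitutions.
We denote it by $\dyck(X)$.
Now a single missing parenthesis changes the partners of all the parentheses that enclose it.
A streaming algorithm cannot see where this happened, because it no longer has the contents of its stack.
The {\em $k$-Dyck edit distance problem} asks for $\min(\dyck(X),k+1)$.
It is well studied in the offline setting \cite{BO,FGKKPS,DGHKS}, but we are not aware of any earlier streaming algorithm that solves it in sublinear space.

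We show that it can be solved in essentially the space needed for testing well-formedness, plus an additive term polynomial in $k$.

\begin{theorem}\label{t-main}
There is a randomized one-pass streaming algorithm that, given integers $1\le k\le n$ and a string $X$ of $n$ parentheses of $n^{O(1)}$ types, outputs $\min(\dyck(X),k+1)$ with probability at least $1-1/n$.
It uses $O(\sqrt n\log^2 n)+\OO(k^{12})$ bits of space, including its random bits, and runs in time polynomial in $n$.
\end{theorem}

The output tells us whether $X$ is well-formed, so by \cite{CCKM,JN} the space is optimal up to poly-logarithmic factors when $k\le n^{1/24}$.
We have not optimized the exponent $12$, and the right dependence on $k$ remains open.
The algorithm outputs the distance but not the positions of the edits.

Our starting point is the approach of Bhattacharya and Kouck\'y to streaming pattern matching with edits \cite{BKpm}.
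They cut two strings into blocks with short descriptions, in such a way that few edits lead to few differing pairs of blocks.
They pass the encoded blocks to an algorithm for Hamming distance, and they treat the material at the boundary explicitly.
We follow this plan, but their decomposition \cite{BK} does not fit our problem, for two reasons.
First, we have to compare about $\sqrt n$ pairs of strings, and all the comparisons can be suspended at the same time.
A suspended comparison may thus keep only $\OO(1)$ bits on average, whereas the decomposition of \cite{BK} keeps $\OO(k)$.
Second, the pairs are not given to us: which closing parentheses belong to which opening ones depends on the edits.
We design a decomposition that has a small state and finds the pairs by itself.

\subsection{Related work}

Dyck edit distance can be computed in cubic time by dynamic programming \cite{AP}.
Saha \cite{Saha} gave a poly-logarithmic approximation in near-linear time.
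Backurs and Onak \cite{BO} solved the $k$-Dyck edit distance problem in time $O(n+k^{16})$.
Fried, Golan, Kociumaka, Kopelowitz, Porat and Starikovskaya \cite{FGKKPS} improved this to $O(n+k^5)$, and further using fast matrix multiplication.
Das, Gilbert, Hajiaghayi, Kociumaka and Saha \cite{DGHKS} gave kernels of size polynomial in $k$, also for weighted distances.
These algorithms store the input or a stack of linear size.

In the streaming model, Fran\c{c}ois, Magniez, de Rougemont and Serre \cite{FMRS} distinguish members of a visibly pushdown language from strings at linear distance from it, using poly-logarithmic space.
For the edit distance of two strings, Belazzougui and Zhang \cite{BZ} gave the first sketches of size polynomial in $k$ and $\log n$.
The size was later reduced to $\OO(k^2)$ \cite{KPS,BK} and to $kn^{o(1)}$ \cite{KS}.
That problem resembles the special case of ours in which all opening parentheses precede all closing ones, so that only one pair of strings is compared.

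Several of our ingredients are adapted from this literature.
Reading the input in chunks and keeping a stack of short summaries is from \cite{MMN}, and collecting all mismatches in one linear sketch is from \cite{KLS}.
Our random walk runs the embedding of Chakraborty, Goldenberg and Kouck\'y \cite{CGK} on a stack.
It thereby simulates a variant of Saha's random deletion algorithm \cite{Saha} without access to the stack, and its quadratic bound follows their analyses.
The use of Nisan's generator for such walks is also from \cite{CGK}.
Multiplying an encoding by a fingerprint to expose a whole block is an idea of \cite{BK,KS}.
That non-periodic strings force cheap alignments to agree underlies the kernels of \cite{DGHKS}.

\section{Notations and preliminaries}

The notation $\OO(\cdot)$ hides factors poly-logarithmic in $n$, and a {\em word} has $O(\log n)$ bits.
We assume that $n$ is large enough.
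The $j$-th symbol of a string $w$ is $w[j]$, and $\lcp(w,w')$ is the length of the longest common prefix of $w$ and $w'$.

\subsection{Dyck edit distance}

{\em Types} are positive integers bounded by $n^{O(1)}$.
Each type $a$ has an {\em opener} $a$ and a {\em closer} $\bar a$.
A string is {\em well-formed} if it can be erased by repeatedly removing substrings $a\bar a$.
The {\em imbalance} of a string is its number of openers minus its number of closers.
A {\em run} is a string of openers only or of closers only.

We use the standard description of the distance by matchings, see e.g.\ \cite{BO,FGKKPS}.
A {\em solution} for $X$ is a non-crossing set of disjoint pairs of positions.
A pair costs $0$ if it reads $a,\bar a$ from left to right, and then it is {\em perfect}.
It costs $2$ if it reads a closer and then an opener, and it costs $1$ otherwise.
Each unpaired position costs $1$.
Then $\dyck(X)$ is the least cost of a solution.
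Let $\del(X)$ be the least cost of a solution that has only perfect pairs.
The following facts are immediate.
\begin{itemize}
\item[(F1)] A solution of cost at most $k$ leaves at most $2k$ symbols outside perfect pairs. Hence, if $\dyck(X)\le k$, then $\del(X)\le 2k$, the imbalance of $X$ lies in $[-2k,2k]$, and each prefix of $X$ has imbalance at least $-2k$.
\item[(F2)] If an opener is immediately followed by a closer and both lie in perfect pairs of a solution, then they are paired with each other.
\item[(F3)] $\dyck(AYB)\le\dyck(Y)+\dyck(AB)$ for all strings $A,Y,B$.
\end{itemize}

The next property is well known \cite{BO}.

\begin{proposition}\label{p-cancel}
If $Y$ is well-formed, then $\dyck(AYB)=\dyck(AB)$ and $\del(AYB)=\del(AB)$.
\end{proposition}
\begin{proof}
It suffices to take $Y=a\bar a$ and to convert a solution for $AYB$ into one for $AB$ of no larger cost.
Unless both symbols of $Y$ have partners outside $Y$, we just remove them.
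By (F2) this settles the claim for $\del$.
Otherwise we remove them and pair their partners, which creates no crossing.
If both old pairs had positive cost, we are done.
If one had cost zero, then both partners lie on the same side of $Y$ and the other pair had positive cost.
The new pair then starts with an opener or ends with a closer, so it costs at most $1$.
\end{proof}

We will also need a small-space form of the dynamic program of \cite{FGKKPS}.

\begin{proposition}\label{p-dp}
Given read-only access to a string $Y$ of length at most $n$ that is a concatenation of $r$ runs, we can compute $\min(\dyck(Y),k+1)$ in time polynomial in $n$ using $O(r^2k^2)$ words.
\end{proposition}
\begin{proof}
Call a point between two symbols, or at an end of $Y$, {\em special} if it is within distance $2k$ of an end of a run.
Consider an interval $I$ of $Y$ of length more than $2k$ with a solution of cost at most $k$.
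Either the solution pairs the first and last symbols of $I$, or it splits at an interior point into solutions for two intervals.
The left interval cannot end with $2k+1$ openers, and the right one cannot begin with $2k+1$ closers.
So the splitting point is special or within distance $2k$ of an end of $I$.

We evaluate this recurrence in order of increasing length.
Intervals of length at most $2k$ are solved from scratch whenever needed, using $O(k^2)$ words.
A longer interval is stored only if its value is at most $k$.
It is discarded once the current length exceeds its own by more than $2k+2$, unless it has a special endpoint.
Thus every value at most $k$ that the recurrence needs is available.

There are $O(rk)$ special points.
For each of them, (F1) leaves $O(k)$ choices of the other endpoint in each run.
A stored interval with no special endpoint starts in a run of openers and ends in a run of closers.
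For a fixed length and a fixed pair of runs, shifting such an interval to the right decreases its imbalance, so there are $O(k)$ of them.
In total we store $O(r^2k^2)$ intervals.
\end{proof}

\subsection{Periods}

We fix the parameters
\[
m_0=c_0k^2,\qquad m=2m_0+2k,\qquad K=2m+2k,\qquad \ell=2K,\qquad R=2K+3+m,
\]
where $c_0$ is a large constant.
All of them are $O(k^2)$.
A string $w$ has {\em period} $q\ge1$ if $w[j]=w[j+q]$ whenever both are defined.
A {\em window} is an occurrence of a substring of length $\ell$.
It is {\em rough} if it has no period $q\le K$.
Any $R\ell$ distinct windows of a string include $R$ disjoint ones.

\begin{proposition}\label{p-pieces}
A string with at most $r$ rough windows is a concatenation of at most $2r+3$ pieces, each with a period at most $K$.
It can be stored in $O((r+1)K)$ words, and this representation can be updated as symbols are appended.
\end{proposition}
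\begin{proof}
Let two consecutive windows have least periods $q,q'\le K$.
Their overlap has length $2K-1\ge q+q'-1$, so it has period $\gcd(q,q')$ by the periodicity lemma \cite{FW}.
Then both windows have this period, and $q=q'$.
Hence each maximal group of consecutive non-rough windows covers a string with a period at most $K$.
The first symbols of the windows in a group form one piece, and the first symbol of each rough window forms another.
The fewer than $\ell$ remaining symbols form at most two pieces.
For each piece we store its length and one repetition of its period, and we keep the last $\ell$ symbols explicitly.
\end{proof}

\section{Decomposition algorithm}\label{s-decomposition}

In this section $Z$ is a string of length at most $n$, given as a sequence of at most $\nu=2\lceil\sqrt n\rceil+4k$ runs.
Section~\ref{s-description} explains how to obtain $Z$ from the input.

\subsection{The walk}

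The runs of openers are called {\em segments} and are numbered $1,2,\dots$ from left to right.
Let $U_i$ be the string of types in segment $i$, read from right to left.
We add a segment $0$ with empty $U_0$.
The walk uses {\em coins} $h(i,t,a)\in\{0,1\}$, indexed by a segment $i$, a time $t\ge1$ and a type $a$.
We set $h(0,t,a)=1$.

\step{Opening side}
At each time $t=1,2,\dots$, segment $i$ {\em holds} the first symbol of $U_i$ that has not been consumed yet.
If its type is $a$, it is {\em consumed} at time $t$ exactly when $h(i,t,a)=1$.
Let $T_i$ be the time at which the last symbol is consumed, and let $T_0=\infty$.

\step{Closing side}
We read $Z$ from left to right and keep a stack of segments, initially containing only segment $0$.
Each segment has its own clock, which starts at $0$.
A segment is pushed when it is read.
When we read a closer $\bar b$, we hold it and repeat the following until it is consumed.
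Let $i$ be the top segment, and increase its clock by one to the value $t$.
Segment $i$ consumes the closer at time $t$ if $h(i,t,b)=1$.
Afterwards, if $t=T_i$, we pop the segment.
We call this {\em step $(i,t)$}.
Let $V_i$ be the string of types of the closers consumed by segment $i$.

\medskip
The closing side needs to know nothing about $U_i$ except $T_i$.
Let $u_i[t]$ and $v_i[t]$ be the types consumed at time $t$ from $U_i$ and $V_i$, or $0$ if nothing is consumed.
We call $(i,t)$ a {\em mismatch} if $u_i[t]\ne v_i[t]$.

In the analysis we imagine that the opener held at time $t$ takes part in step $(i,t)$.
If the opener and the closer have the same type, then both or neither are consumed.
If both are consumed, they form an {\em arc}.
If their types differ, the step is a {\em conflict}.
The arcs are non-crossing perfect pairs.
Symbols that are in no arc are {\em free}.
Every free symbol is consumed at a mismatch; this includes the closers of segment $0$ and the openers left on the stack at the end.
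Every mismatch accounts for a free opener, a free closer, or one of each.

\begin{proposition}\label{p-walk}
The coins can be generated from $\OO(k^4)$ random bits, in space $\OO(k^4)$ and polynomial time, so that all $T_i$ with $i\ge1$ are $O(n)$ and the following holds.
If $\dyck(Z)\le k$, then with probability at least $0.95$ there are at most $m$ mismatches.
\end{proposition}
\begin{proof}
At any moment, let $C$ be the string obtained from $Z$ by deleting the symbols consumed in the steps so far, and let $\Phi=\del(C)$.
Initially $\Phi\le2k$.
The opener and the closer in a step are adjacent in $C$.
Forming an arc preserves $\Phi$ by Proposition~\ref{p-cancel}.
A step of segment $0$ removes a closer from the start of $C$ and decreases $\Phi$ by one.

In a conflict, (F2) shows that an optimal solution for $\del(C)$ leaves one of the two symbols unpaired.
In particular $\Phi\ge1$.
Consuming that symbol decreases $\Phi$ by one, and consuming any symbol increases it by at most one.
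So the change of $\Phi$ is at most $y-x$, where $x$ is the coin of the unpaired symbol and $y$ is the other coin.

At the end, $\Phi$ is the number of openers left on the stack.
So if there are $j$ conflicts, the leftover openers and the closers of segment $0$ number at most $2k+j$ together, and there are at most $2k+2j$ mismatches.
It remains to bound the probability of the event $\mathcal E$ that there are more than $m_0$ conflicts.

Let $h(i,t,a)$ be the inner product modulo $2$ of the binary representation of $a$ with a vector $\rho_{i,t}$ of $O(\log n)$ bits.
Suppose first that these vectors are uniform and independent.
Then in each conflict $x$ and $y$ are independent fair bits, also conditioned on the earlier steps.
The event $\mathcal E$ requires a lazy simple random walk started at $2k$ to stay positive for $m_0$ steps.
This has probability $O(k/\sqrt{m_0})$, which is at most $0.02$ for large $c_0$.
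Next we redefine $h(i,t,a)=1$ for $t>8n$.
This ensures $T_i\le 9n$, and it changes the walk with probability $e^{-\Omega(n)}$.

We reduce the randomness in two stages.
Fix the vectors of all segments except $i$.
Then $\mathcal E$ is decided by a branching program that reads $\rho_{i,1},\dots,\rho_{i,8n}$ once, in this order.
Its state is the number of consumed symbols of $U_i$, together with the list of pairs of coins seen in the conflicts of segment $i$.
It accepts if the list grows beyond $m_0$ entries.
The state determines the whole history, apart from steps of segment $i$ that are not conflicts and consume nothing.
The width is $O(n4^{m_0})$.
Nisan's generator \cite{Nisan} fools such programs with error $\epsilon$ using a seed of $O((m_0+\log(n/\epsilon))\log n)$ bits, and each output vector can be computed in polynomial time and in space linear in the seed length.
We take $\epsilon=1/(100n)$ and replace the vectors of the segments, one segment at a time, by outputs of the generator on independent seeds.
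The probability of $\mathcal E$ changes by at most $0.01$.

Finally, until the first conflict in a segment, its seed affects only its clock.
So $\mathcal E$ is decided by a decision tree that queries the seed of a segment when the first conflict in that segment occurs.
The tree makes at most $m_0$ queries.
Hence we may take the seeds to be $m_0$-wise independent, which needs $\OO(m_0^2)$ random bits.
\end{proof}

\begin{proposition}\label{p-first}
Let $w$ and $w'$ be the strings consumed from $U_i$ and $V_i$ during an interval of times.
If the interval contains no mismatch, then $w=w'$.
Otherwise $w\ne w'$, and $\lcp(w,w')$ is the number of arcs formed by segment $i$ in the interval before its first mismatch.
\end{proposition}
\begin{proof}
Before the first mismatch $t$, the two sides consume the same types at the same times.
If both consume a symbol at time $t$, the types differ.
Suppose that only one side does, and let $a$ be the type.
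The next symbol that the other side consumes in segment $i$, if any, is the one it held at time $t$.
The coin of that symbol was $0$, so its type is not $a$.
\end{proof}

\subsection{Blocks}

Let $\Lambda$ be the least power of two that is at least $200mR\ell$.
Let $d=4\lceil\log n\rceil+4$ and $\Lambda'=8d\Lambda=O(k^6\log n)$.
We {\em mark} each pair $(i,t)$ with probability $1/\Lambda$, using a $d$-wise independent hash function that is independent of the coins.
A window of $U_i$ or $V_i$ is {\em marked} if its first symbol is consumed at a marked time.

We cut $U_i$ and $V_i$ at the end of each marked rough window.
The {\em time} of the cut is the time at which the last symbol of the window is consumed.
The resulting parts are the {\em blocks}; the last one may be empty.
The {\em name} of a block is the time of the preceding cut, or $0$ for the first block.
The {\em address} of a symbol is the triple $(i,c,j)$, where $c$ is the name of its block and $j$ is its position in the block.

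To find the cuts online, it suffices to keep a {\em buffer}.
It holds the most recent symbols with their times, starting from the earliest of the last $\ell-1$ symbols that was consumed at a marked time.
If there is no such symbol, the buffer is empty.
A {\em fragment} is a maximal sequence of closers that lie in one run of $Z$ and are consumed by one segment.
Each fragment starts a run or follows a pop, so there are at most $\nu$ fragments.
Let $\beta$ be the sum, over all fragments, of the size of the buffer of the corresponding $V_i$ at the end of the fragment.

\begin{proposition}\label{p-blocks}
Fix coins that give at most $m$ mismatches.
With probability at least $0.97$ over the marks, all of the following hold.
\begin{enumerate}
\item For each $i$, the strings $U_i$ and $V_i$ have cuts at the same times.
\item If $(i,t)$ is a mismatch and $V_i$ has a cut at a time $\ge t$, then the symbols of $V_i$ consumed after time $t$ and up to the first such cut contain $R$ disjoint rough windows.
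\item Each block contains at most $\Lambda'$ rough windows.
\item $\beta\le100\nu$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each mismatch $(i,t)$, take the windows of $U_i$ and $V_i$ whose span of times contains $t$.
There are at most $2\ell$ of them.
Take also the first $R\ell$ rough windows of $V_i$ that begin after time $t$, or all of them if there are fewer.
Altogether we have at most $2mR\ell$ windows, and with probability at least $0.99$ none is marked.
In that case no marked window spans a mismatch, so each marked window of one side is a window of the other side with the same content and times.
This gives part 1.
The window causing the cut in part 2 begins after time $t$ and is preceded by $R\ell$ rough windows that also begin after time $t$.
This gives part 2.

Among $\Lambda'$ fixed windows of one string, the expected number of marked ones is $\mu=8d$.
By the tail bound for $d$-wise independent variables \cite{BR}, none is marked with probability at most $8((d\mu+d^2)/\mu^2)^{d/2}\le 8\cdot2^{-d}$.
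We take a union bound over the at most $n$ sequences of $\Lambda'$ successive rough windows.
With probability $1-o(1)$ each contains a marked window, which gives part 3.

The fragments do not depend on the marks.
At the end of a fragment, the buffer has fewer than $\ell$ symbols and is nonempty with probability at most $\ell/\Lambda$.
So the expectation of $\beta$ is at most $\nu\ell^2/\Lambda\le\nu$, and part 4 follows from Markov's inequality.
\end{proof}

When part 1 holds, each block of $U_i$ {\em corresponds} to the block of $V_i$ with the same name.
If $w,w'$ are corresponding blocks, we call their symbols at positions greater than $\lcp(w,w')$ {\em exposed}.
By Proposition~\ref{p-first}, at most $m$ corresponding pairs differ, and a symbol is exposed exactly when it is consumed at or after the first mismatch of its block.
Thus all free symbols are exposed, and an arc has both ends exposed or neither.
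The two ends of an unexposed arc have the same address.

\subsection{Encoding a block}

Blocks can be long, and we cannot hold a block while its segment is suspended.
We therefore use an encoding to which each symbol contributes as soon as it arrives.
Let $p=n^{O(1)}$ be a sufficiently large prime and let $\xi\in\F_p$ be uniformly random.
We regard types as nonzero elements of $\F_p$.
For a string $w$ and $1\le j\le|w|$, let $H_j(w)=\sum_{j'\le j}w[j']\xi^{j'}$.
The {\em fingerprint} of $w$ is $H_{|w|}(w)$, or $0$ if $w$ is empty.
Define
\[
Q(z)=\prod_{q=1}^{K}(1-z^q)(1-\xi^qz^q),\qquad
\Enc(w)=Q(z)\sum_{j=1}^{|w|}\bigl(w[j],\;w[j]^2,\;H_j(w),\;H_j(w)\,w[j]\bigr)z^j .
\]
So $\Enc(w)$ consists of four polynomials in $z$, and $Q$ has degree at most $D=K(K+1)$.
To update $\Enc(w)$ when a symbol is appended, we need only the length and the fingerprint of $w$.

\begin{proposition}\label{p-enc}
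Let $w,w'$ be strings of types of length at most $n$.
\begin{enumerate}
\item If $w$ has at most $\Lambda'$ rough windows, then $\Enc(w)$ has at most $4(2\Lambda'+4)D$ nonzero coefficients.
\item Suppose that $H_j(w)\ne H_j(w')$ whenever $\lcp(w,w')<j\le\min(|w|,|w'|)$.
Given $\Enc(w)-\Enc(w')$ and $j$, we can decide whether $\lcp(w,w')<j\le\max(|w|,|w'|)$, and if so find $w[j]$ and $w'[j]$, with $0$ standing for a missing symbol.
This takes polynomial time and $O(D)$ additional words.
\end{enumerate}
\end{proposition}
\begin{proof}
Split $w$ as in Proposition~\ref{p-pieces}, and consider positions within a piece of period $q\le K$.
Multiplication by $1-z^q$ subtracts from each term of a sequence the term $q$ places earlier.
This annihilates $w[j]$ and $w[j]^2$.
It turns each of $H_j(w)$ and $H_j(w)w[j]$ into $\xi^j$ times a sequence of period $q$, which is then annihilated by $1-\xi^qz^q$.
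Therefore the coefficients of $z^j$ in $\Enc(w)$ vanish if all of $j-D,\dots,j$ lie in one piece or beyond the end of $w$.
This proves part 1.

Since $Q(0)=1$, we can divide by $Q$ term by term while remembering the last $D$ terms.
This gives the differences of the four sequences at position $j$.
If $w[j]\ne w'[j]$, the first two differences determine $w[j]-w'[j]$ and $w[j]+w'[j]$, and hence both symbols.
If $w[j]=w'[j]\ne0$ and $j>\lcp(w,w')$, the third difference is nonzero, and $w[j]$ is the fourth divided by the third.
In all remaining cases the four differences vanish.
\end{proof}

\subsection{Mismatch recovery}

We use the following standard sketch for Hamming distance as a black box.

\begin{proposition}\label{p-sparse}
Let $N,s\le n^{O(1)}$ and let $p=n^{O(1)}$ be a prime larger than $N$.
There is a linear sketch of vectors $y\in\F_p^N$ that uses $O(s)$ words and supports adding a value to a coordinate.
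If $y$ has at most $s$ nonzero entries, it is recovered from the sketch.
Otherwise the recovery reports failure with probability at least $1-N/p$.
All operations take time polynomial in $n$ and use $O(s)$ words.
\end{proposition}

The sketch stores the Reed--Solomon syndromes $\sum_j y_jj^e$ for $0\le e<2s$, which are decoded by the Berlekamp--Massey algorithm \cite{Massey}.
It also stores $\sum_j y_j\zeta^j$ for a random $\zeta\in\F_p$ to verify the result.

\section{Algorithm overview}

We first cancel pairs $a\bar a$ within chunks of about $\sqrt n$ symbols.
This leaves a string $Z$ with few runs and the same distance, on which we run the walk.
For each segment on the stack we keep a constant number of words and a buffer that is usually empty.

The encodings of all blocks go into one sketch, with a positive sign for $U_i$ and a negative sign for $V_i$.
Equal blocks cancel, so at the end we recover the exposed symbols.
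These include all free symbols.

The arcs of the walk need not belong to an optimal solution, so the free symbols do not determine the distance.
We will show that it is enough to know, in addition, the arcs that enclose each free symbol, going outwards until we have seen sufficiently many rough windows.
All other arcs can be deleted.
Within the segment of the free symbol, the arcs we need are exposed.
They may, however, continue into the segments below it on the stack.
When a segment is popped, fingerprints tell us whether it contained a mismatch.
If it did, we record the subsequent closers of the lower segments explicitly, in compressed form.

At the end we have access to a string $Z'$ with the same distance as $X$, up to the threshold $k$.
We apply Proposition~\ref{p-dp} to it.

\section{Description of the algorithm}\label{s-description}

We describe a single run, which succeeds with probability at least $0.9$.
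The algorithm chooses the coins, the marks and $\xi$, and it initializes two sketches from Proposition~\ref{p-sparse}.
The {\em mismatch sketch} has capacity $m$, and its vector has a coordinate for each pair $(i,t)$.
The {\em block sketch} has capacity
\[
S=8m(2\Lambda'+4)D=O(k^{12}\log n),
\]
and its vector holds four polynomials for each pair $(i,c)$ of a segment and a name.
Both vectors have dimension polynomial in $n$, and we take $p$ at least $n^3$ times larger than these dimensions and the number of types.
The algorithm also keeps a {\em log} and a list of {\em recorders}.
If it ever needs more space than the bound for one run given in Section~\ref{s-space}, it stops and outputs $k+1$.

\step{Chunk arrival}
We read the next $\lceil\sqrt n\rceil$ symbols of $X$, or all the remaining ones, and remove substrings $a\bar a$ for as long as possible.
We split the result into maximal runs and process them in order.
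The string $Z$ is the concatenation of the reduced chunks.
We count the places within reduced chunks where an opener is followed by a closer.
If the total exceeds $2k$, we stop and output $k+1$.
Otherwise there are at most $\nu$ runs.

\step{Pushing a segment}
The whole of $U_i$ is in memory, so we can run the opening side of the walk.
We add $u_i[t]$ to coordinate $(i,t)$ of the mismatch sketch for each $t$.
We add the encoding of each block of $U_i$ to the block sketch, under the name of the block.
Then we write the segment number to the log and push a record containing $i$, $T_i$ and the fingerprint of $U_i$.
The record also holds the state of $V_i$: the clock, the buffer, the length and fingerprint of $V_i$, and the name, length and fingerprint of its current block.

\step{Consuming a closer}
We perform steps of the closing side until the closer is consumed, say by segment $i$ at time $t$.
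We subtract its type from coordinate $(i,t)$ of the mismatch sketch and its contribution to the encoding of the current block from the block sketch.
We update the state of $V_i$, starting a new block if there is a cut.
For each fragment we log its segment, its position and length in $Z$, and the address of its first closer.

We also append the type of the closer to each active recorder that was started by a segment with number greater than $i$.
If there is such a recorder, the closer is {\em recorded}.
If a cut directly follows a recorded closer, we log its position and time.

\step{Popping a segment}
When the clock of segment $i$ reaches $T_i$, we first finish the consumption in that step, if any.
Then we compare the fingerprints of $U_i$ and $V_i$ and pop the record.
If the fingerprints differ, segment $i$ starts a recorder, and we note this in the log.
A recorder stores its string as in Proposition~\ref{p-pieces}.
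It becomes inactive once the string contains $R\ell$ rough windows.

\step{Distance query}
At the end of the input we decode both sketches.
If either reports failure, we output $k+1$.
Call an arc {\em known} if its closer is exposed or recorded.
Let $Z'$ be obtained from $Z$ by deleting both ends of all other arcs.
We output $\min(\dyck(Z'),k+1)$, computed by Proposition~\ref{p-dp}.

We do not store $Z'$.
Whenever a symbol of it is needed, we generate $Z'$ from left to right as follows.
The block sketch and Proposition~\ref{p-enc} tell us which addresses carry exposed symbols, and their types.
A recorder takes whole fragments, except possibly its last one, so the log determines the address of each recorded closer.
If such a closer is not exposed, its opener has the same address and type.
Thus, for any address, we can determine the opener and the closer of $Z'$ with that address, if they exist.
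We now go through the log.
For a segment, we list its openers that belong to $Z'$ in decreasing order of address.
For a fragment, we list its closers that belong to $Z'$ in increasing order of address.
Their addresses start at the logged address of the fragment and precede that of the next fragment of the same segment.

\medskip
The final algorithm performs $O(\log n)$ independent runs in parallel and returns the most frequent output.

\section{Correctness of the algorithm}

We first bound the probability that one of the random choices is bad, and then show that otherwise the output is correct.
By Proposition~\ref{p-cancel}, $\dyck(Z)=\dyck(X)$.
The places counted during chunk arrival are disjoint pairs $a\bar b$ with $a\ne b$.
By (F1) and (F2), more than $2k$ of them imply $\dyck(Z)>k$, so stopping for this reason is correct.
Assume from now on that this does not happen.
A run can go wrong in the following ways.
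\begin{enumerate}
\item We have $\dyck(Z)\le k$, but there are more than $m$ mismatches.
\item There are more than $m$ mismatches, but the mismatch sketch does not report failure.
\item There are at most $m$ mismatches, but a conclusion of Proposition~\ref{p-blocks} fails.
\item For some $i$, the strings $U_i$ and $V_i$ differ but have the same fingerprint, or two blocks of $U_i$ and $V_i$ with the same name violate the assumption of Proposition~\ref{p-enc}, part 2.
\end{enumerate}

\event{1} Its probability is at most $0.05$ by Proposition~\ref{p-walk}.

\event{2} The nonzero entries of the sketched vector are exactly the mismatches, so the probability is $o(1)$ by Proposition~\ref{p-sparse}.

\event{3} Its probability is at most $0.03$ by Proposition~\ref{p-blocks}.

\event{4} It requires $\xi$ to be a root of one of $O(n)$ nonzero polynomials of degree at most $n$, which do not depend on $\xi$.
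The probability is $O(n^2/p)=o(1)$.

\medskip
With probability at least $0.9$ none of these events occurs, and we assume this from now on.
If there are more than $m$ mismatches, then $\dyck(Z)>k$ and the algorithm correctly outputs $k+1$.
So suppose that there are at most $m$ mismatches, and hence at most $2m$ free symbols.
Section~\ref{s-space} shows that the run then stays within its space bound.

Equal corresponding blocks cancel in the block sketch.
At most $m$ pairs remain, so by Propositions~\ref{p-blocks} and~\ref{p-enc} the vector has at most $S$ nonzero entries.
It is therefore recovered, and the algorithm has access to $Z'$.
It remains to compare the distances of $Z$ and $Z'$.

For a free symbol, its {\em chain} is the sequence of arcs that enclose it, from the innermost outwards.
Windows of a chain are windows of its string of types.

\begin{proposition}\label{p-context}
Every known arc encloses a free symbol.
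The chain of each free symbol has a prefix consisting of known arcs that is either the whole chain or contains $2K+3$ disjoint rough windows.
\end{proposition}
\begin{proof}
Define the {\em trail} of a mismatch $(i,t)$ as the sequence of closers consumed after step $(i,t)$ by segments with numbers at most $i$.
The trail is empty if this step is never performed.
By the stack order, the arcs enclosing a free symbol consumed at $(i,t)$ are exactly the arcs whose closers lie on the trail, in the same order.

The closer of an exposed arc lies on the trail of the first mismatch of its block.
A recorded closer lies on the trail of a mismatch in the segment that started the recorder.
This proves the first claim.

Next we show that each trail has a prefix of exposed or recorded closers that is either the whole trail or contains $R$ disjoint rough windows.
The trail of $(i,t)$ starts with the closers of $V_i$ consumed after time $t$, and these are exposed up to the next cut.
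If there is such a cut, we use part 2 of Proposition~\ref{p-blocks}.
Otherwise all these closers are exposed.
If segment $i$ is never popped, they form the whole trail.
If it is popped, then $U_i\ne V_i$ by Proposition~\ref{p-first}, so it starts a recorder.
The recorder follows the rest of the trail until it ends or $R\ell$ rough windows have been recorded.

Finally, the trail contains at most $m$ free closers.
Out of $R$ disjoint rough windows, at least $R-m=2K+3$ contain no free closer, and these are windows of the chain.
\end{proof}

The next proposition is deterministic.
It uses only Proposition~\ref{p-context} and the bound of $2m$ on the number of free symbols.

\begin{proposition}\label{p-kernel}
$\min(\dyck(Z),k+1)=\min(\dyck(Z'),k+1)$.
\end{proposition}
\begin{proof}
First delete all arcs that enclose no free symbol.
None of them is known, and by Proposition~\ref{p-cancel} the distance does not change.
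Now every arc encloses a free symbol.
We delete the remaining unknown arcs one at a time.
This preserves the last property and the conclusions of Proposition~\ref{p-context}, so it suffices to analyze one deletion.

Let the current string be $A\,a\,Y\,\bar a\,B$, where the displayed arc is unknown.
We claim that for all strings $A',B'$,
\begin{equation}\label{e-closed}
\dyck(A'YB')\le k\quad\Longrightarrow\quad \dyck(A'YB')\ge\dyck(Y)+\dyck(A'B').
\end{equation}
Together with (F3), this gives
\[
\min(\dyck(A'YB'),k+1)=\min(\dyck(Y)+\dyck(A'B'),k+1).
\]
We apply this to $(A',B')=(Aa,\bar aB)$ and to $(A',B')=(A,B)$.
The two right-hand sides agree by Proposition~\ref{p-cancel}, as required.

To prove (\ref{e-closed}), let $M$ be an optimal solution for $A'YB'$.
We show that each free symbol of $Y$ is enclosed by an arc in $Y$ that belongs to $M$.
Let $e_1,\dots,e_L$ be the part of its chain inside $Y$, and let $o_j$ and $c_j$ be the positions of the opener and closer of $e_j$.
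As the next arc of the chain is unknown, $e_1,\dots,e_L$ contain $2K+3$ disjoint rough windows.

Call an index $j$ {\em spoiled} in any of the following cases:
\begin{itemize}
\item[(a)] $j=1$, or $o_j\ne o_{j-1}-1$, or $c_j\ne c_{j-1}+1$;
\item[(b)] $o_j$ or $c_j$ is not in a perfect pair of $M$;
\item[(c)] $j=L$.
\end{itemize}
In case (a), some free symbol has $e_j$ as the innermost of the arcs $e_1,\dots,e_L$ that enclose it; here we use that every arc encloses a free symbol.
So case (a) applies to at most $2m$ indices, and case (b) to at most $2k$.
In total, at most $K+1$ indices are spoiled.
Each is within distance $K$ of at most two of our disjoint windows, because $\ell=2K$.
Hence there is a rough window, with index set $J$, such that no index within distance $K$ of $J$ is spoiled.
Denote this enlarged interval of indices by $J^+$.
Since $1$ and $L$ are spoiled, $J^+$ lies between them.
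The openers of $J^+$ occupy consecutive positions, as do its closers, and all are in perfect pairs of $M$.

Let $j\in J$ and let $x$ be the partner of $o_j$ in $M$.
By (F1), the string $G$ strictly between $o_j$ and $x$ has imbalance at most $2k$, and each of its prefixes has imbalance at least $-2k$.
Similarly, the string inside any arc has imbalance at most $2m$, and each of its prefixes has imbalance at least $-2m$.
If $x<c_{j-K}$, then $G$ followed by the closer at $x$ consists of $K$ openers and a prefix of the string inside $e_{j-K}$.
So $G$ has imbalance at least $K-2m+1>2k$, a contradiction.
If $x>c_{j+K}$, then $G$ begins with the string inside $e_j$ followed by $K+1$ closers.
This prefix has imbalance at most $2m-K-1<-2k$, again a contradiction.
Hence $x=c_{j+\delta(j)}$ with $|\delta(j)|\le K$.

Suppose that $j,j+1\in J$.
The partner of $o_{j+1}$ lies to the right of the partner of $o_j$, and the symbols between these partners are closers of $J^+$.
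As $o_{j+1}$ and $o_j$ are adjacent, such closers could be paired only with each other, and these pairs would not be perfect.
So there are no such symbols, and $\delta(j)$ is a constant $\delta$ on $J$.
The arcs $e_j$ and $e_{j+\delta}$ have the same type for all $j\in J$.
If $\delta\ne0$, the window has period $|\delta|\le K$, contrary to its roughness.
Thus $\delta=0$, and $e_j\in M$ for $j\in J$.

Choose such an arc for each free symbol of $Y$ and keep the outermost chosen arcs.
They span disjoint substrings $Y_1,\dots,Y_g$ of $Y$, and no pair of $M$ has exactly one end in any of them.
Removing these substrings from $Y$ leaves a well-formed string $Y_0$.
By Proposition~\ref{p-cancel} and (F3), the cost of $M$ is at least
\[
\sum_{j=1}^g\dyck(Y_j)+\dyck(A'Y_0B')=\sum_{j=1}^g\dyck(Y_j)+\dyck(A'B')\ge\dyck(Y)+\dyck(A'B').
\]
This proves (\ref{e-closed}).
\end{proof}

So each run outputs $\min(\dyck(X),k+1)$ with probability at least $0.9$.
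By the Chernoff bound, the most frequent output of $O(\log n)$ runs is correct with probability at least $1-1/n$.

\section{Time complexity of the algorithm}

All parameters are polynomial in $n$.
The walk makes $O(n)$ steps per segment, and each coin is computed in polynomial time by Proposition~\ref{p-walk}.
Each consumed symbol causes $O(D)$ updates of the sketches, at most one test of a window for a cut, and updates of the active recorders.

In the distance query, decoding the sketches takes polynomial time.
One access to $Z'$ enumerates polynomially many addresses and spends polynomial time on each.
Proposition~\ref{p-dp} makes polynomially many accesses.
Hence the total time is polynomial in $n$.

\section{Space complexity of the algorithm}\label{s-space}

We bound the space of a run with at most $m$ mismatches in which Event 3 does not occur.
Every other run is stopped if it exceeds this bound.

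The current chunk takes $O(\sqrt n)$ words.
The stack takes $O(\nu)$ words apart from the buffers.
Each buffer other than the one in use was last changed at the end of a fragment, so the buffers take $O(\beta+\ell)=O(\nu+\ell)$ words.
The random choices take $\OO(k^4)$ bits, and the two sketches take $O(S)$ words.
At most $m$ segments start a recorder, so by Proposition~\ref{p-pieces} the recorders take $O(mR\ell K)=O(k^8)$ words.

The log has $O(\nu)$ entries besides the cuts.
Consider a logged cut and a recorder that received the closer preceding it.
If the window causing the cut lies entirely in the string of this recorder, it is one of its at most $R\ell$ rough windows.
Otherwise the window began before the recorder was started, so its first symbol was in a buffer at the end of a fragment.
Hence at most $mR\ell+\beta$ cuts are logged.

Finally, we bound the number of runs of $Z'$.
Suppose that an opener is immediately followed by a closer in $Z'$.
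If neither is free, they form a known arc that encloses nothing, contradicting Proposition~\ref{p-context}.
So there are at most $2m$ such places, and $Z'$ consists of $O(m)$ runs.
Proposition~\ref{p-dp} therefore uses $O(k^6)$ words, and generating $Z'$ needs $O(D)$ additional words.

One run thus uses $O(\sqrt n\log n)+\OO(k^{12})$ bits.
Multiplying by the $O(\log n)$ parallel runs completes the proof of Theorem~\ref{t-main}.

\end{document}
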